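# Exact dimer and π-flux plaquette phases in the mean-field theory of spin-3/2 fermions on a honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mott insulator of spin-3/2 fermions with one atom per site of a honeycomb lattice. We minimize its mean-field free energy over all states, with no assumption on the unit cell, the bond strengths or the fluxes. A homogeneous π-flux liquid was previously reported to be stable up to the mean-field critical temperature. We prove that two other phases intervene: a phase of dimer coverings and, at lower temperature, a crystal of disconnected π-flux hexagons. Both remain exactly SU(4) symmetric for an explicit range of the spin-changing coupling. At zero temperature we prove that the liquid is within 2% of the lowest possible mean-field energy, where the earlier rigorous bound left 12%. We also locate the ferromagnetic boundary of the quantum model exactly.

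## I. Introduction

Ultracold fermions with a large hyperfine spin form Mott insulators whose symmetry is much larger than SU(2). For spin 3/2, contact interactions are Sp(4) invariant, and they become SU(4) invariant when the two scattering lengths agree [1]. A singlet of SU(4) needs four atoms, so such magnets are natural places to look for liquid states.

Jakab, Szirmai, Lewenstein and Szirmai [2] solved a mean-field theory of this system numerically on the honeycomb lattice, using an eight-site unit cell. Let $a_n<0$ and $a_s$ be the SU(4) symmetric and spin-changing couplings, and set $|a_n|=k_B=1$. They found a homogeneous liquid with flux π per hexagon for $-0.2\lesssim a_s\lesssim0.26$, and a saturated ferromagnet for $a_s\lesssim-0.36$. They also reported that the liquid stays stable up to $T_c\approx0.75$.

The related literature can be summarized as follows.

- The π-flux liquid was proposed for the SU(4) model in Ref. [3]. A later zero-temperature mean-field search, with cells of up to $4\times4$ primitive cells, confirmed it [4]. Beyond mean-field theory it may give way to a gapped liquid [5,6].
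- Rokhsar proved that dimers minimize the mean-field energy at half filling [7]. Hermele, Gurarie and Rey extended his bound to other fillings [8]. Their bipartite bound gives an energy per site of at least $-1$ here, against $-0.892$ for the liquid.
- Lieb's flux theorem [9] requires half filling. Zhang recently treated the quarter-filled square lattice by a computer-assisted argument [10]. His problem fixes all bond strengths, whereas here they vary.

In this paper we prove the following results on arbitrarily large lattices.

1. For $T>0$ and $|a_s|<4T/15$, every global minimizer of the mean-field free energy is SU(4) symmetric.
2. In that range of $a_s$, the minimizers for $0.641\le T<3/4$ are exactly the dimer coverings.
3. In that range of $a_s$, the minimizers in an open interval around a temperature $T_6\approx0.60$ are exactly the three coverings by disconnected π-flux hexagons.
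4. For $T=0$ and $|a_s|\le0.054$, every mean-field state has energy per site at least $-\frac12(1+\sqrt{2/3})\approx-0.908$.
5. The saturated ferromagnet is a ground state of the quantum model if and only if $a_s\le-4/3$.

The second and third results replace the reported thermal phase diagram in these temperature ranges. The hexagon crystal does not fit into the cell of Ref. [2]. Our starting point is the idea of bounding a spectral sum by its value on a flat spectrum, taken from Refs. [7,8,11]. The new steps are its use at positive temperature away from half filling, a rigidity estimate for the hexagons, and a fourth-moment bound that uses the local constraint.

Section II defines the model. Section III derives the general inequalities, and Sec. IV applies them to each phase. Section V states what remains open.

## II. Model

We take a honeycomb torus of $L\times L$ primitive cells, with $L$ a multiple of 6 and $N=2L^2$ sites. It is bipartite, it has no cycles of length four, and its cycles of length six are the hexagons.

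With one atom per site, the superexchange Hamiltonian of Ref. [2] is

$$
H=\sum_{\langle ij\rangle}(a_n+a_s\,\hat{\mathbf S}_i\cdot\hat{\mathbf S}_j)(1-E_{ij})
=-\sum_{\langle ij\rangle}\big(J_0\Pi^{(0)}_{ij}+J_2\Pi^{(2)}_{ij}\big). \tag{1}
$$

Here $E_{ij}$ exchanges two spins and $\Pi^{(S)}_{ij}$ projects onto total spin $S$. With $a_n=-1$,

$$
J_0=2+\tfrac{15}{2}a_s,\qquad J_2=2+\tfrac32a_s . \tag{2}
$$

In terms of the hopping $t$ and the contact couplings $g_S$, one has $J_S=2t^2/g_S$. The spin matrices $\mathbf F$ are traceless and obey $\operatorname{tr}F_aF_b=5\delta_{ab}$.

## III. Mean-field theory

A mean-field state is a one-body density matrix $0\le\Gamma\le1$ with $4\times4$ blocks $\Gamma_{ij}$, subject to the local constraint $\operatorname{tr}\Gamma_{ii}=1$. Its mean fields are

$$
\chi_{ij}=\operatorname{tr}\Gamma_{ji},\qquad \mathbf B_{ij}=\operatorname{tr}\mathbf F\Gamma_{ji},\qquad \mathbf S_i=\operatorname{tr}\mathbf F\Gamma_{ii}.
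$$

With $h(p)=p\ln p+(1-p)\ln(1-p)$, the free energy per site is

$$
\mathcal F[\Gamma]=\frac1N\sum_{\langle ij\rangle}\Big[-|\chi_{ij}|^2+a_s\big(|\mathbf B_{ij}|^2+\mathbf S_i\cdot\mathbf S_j\big)\Big]+\frac TN\operatorname{Tr}h(\Gamma). \tag{3}
$$

Its constrained stationary points are the self-consistent solutions of Ref. [2]. For $a_s=0$ it is also the saddle-point functional of the quarter-filled SU($n$) magnet at large $n$ [8]. We minimize over all $\Gamma$, and we identify states related by a local phase rotation.

Write $\tau=N^{-1}\operatorname{Tr}$ for matrices on the sites, and let an overline denote the site average. Define

$$
P_{ij}=\tfrac14\operatorname{tr}\Gamma_{ij},\qquad v=\tfrac1N\operatorname{Tr}(\Gamma-P\otimes1)^2 .
$$

Then $0\le P\le1$ and $P_{ii}=1/4$. The state is SU(4) symmetric exactly when $v=0$.

Let $K$ be the nearest-neighbor part of $4P$, so that $K_{ij}=\chi_{ji}$. Since $|P_{ij}|\le1/4$, we have $\|K\|\le3$. The spectrum of $K$ is symmetric about zero. The first term of Eq. (3) equals $-\frac12\tau K^2$.

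We use the following inequality twice. For Hermitian matrices with $0\le A\le1$ and $0<B<1$,

$$
\operatorname{Tr}\big[h(A)-h(B)-h'(B)(A-B)\big]\ge2\operatorname{Tr}(A-B)^2. \tag{4}
$$

For numbers this follows from $h''\ge4$. For matrices, sum the scalar inequality over pairs of eigenvalues, weighted by the squared overlaps of the eigenvectors.

**Spin channels.** Bessel's inequality in each block gives $\sum_i|\mathbf S_i|^2+2\sum_{\langle ij\rangle}|\mathbf B_{ij}|^2\le5Nv$. Each site has three neighbors, so

$$
\frac1N\Big|\sum_{\langle ij\rangle}\big(|\mathbf B_{ij}|^2+\mathbf S_i\cdot\mathbf S_j\big)\Big|\le\tfrac{15}{2}v. \tag{5}
$$

Now apply Eq. (4) to $\Gamma$ and $P\otimes1$. The linear term vanishes, and eigenvalues 0 or 1 are covered by continuity. We obtain

$$
\mathcal F[\Gamma]\ge\mathcal F_0[P]+\big(2T-\tfrac{15}{2}|a_s|\big)v,\qquad
\mathcal F_0[P]=-\tfrac12\tau K^2+4T\,\tau h(P). \tag{6}
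$$

Equality holds when $v=0$. **Hence, for $|a_s|<4T/15$, the minimizers are exactly the states $P\otimes1$ with $P$ minimizing $\mathcal F_0$.** They do not depend on $a_s$.

**Bond channel.** For $T>0$ and any $\nu>0$, put $c=\cosh\nu$ and

$$
f(x)=\frac1{1+e^{\nu-x/T}},\qquad
W(x)=\frac{x^2}2-2T\ln\frac{c+\cosh(x/T)}{c+1}.
$$

Apply Eq. (4) to $P$ and $f(K)$. Use $h'(f(x))=x/T-\nu$, $\tau P=\frac14$, $\tau KP=\frac14\tau K^2$, and the symmetry of the spectrum of $K$. The result is

$$
\mathcal F_0[P]\ge\Phi+\tau W(K)+8T\mathcal Q,\qquad \mathcal Q=\tau\big(P-f(K)\big)^2, \tag{7}
$$

where $\Phi=-T\nu-4T\ln(1+e^{-\nu})$. Equality holds if $P=f(K)$.

To find the shape of the even function $W$, write

$$
W'(x)=x-2[f(x)-f(-x)]=x\Big[1-\frac{2}{TR(x/T)}\Big],\qquad
R(\xi)=\frac{\xi(c+\cosh\xi)}{\sinh\xi}.
$$

Differentiation gives

$$
R'(\xi)\sinh^2\xi=\sum_{n\ge1}\frac{4^n-2nc}{(2n+1)!}\,\xi^{2n+1}.
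$$

Because $4^n/(2n)$ increases, the coefficients change sign at most once. Thus $R$ is increasing for $c\le2$. For $c>2$ it first decreases and then increases, with a single zero of $R'$. In both cases $R\to\infty$.

The sign pattern of $W'$ on $x>0$ is therefore $(+)$, $(-,+)$ or $(+,-,+)$. A critical point $s>0$ with $W(s)\le0=W(0)$ must be the last sign change, and there $W''(s)>0$. This has two consequences.

- **(a)** If $W(s)<0$, then $\pm s$ are the only global minima of $W$.
- **(b)** If $W(s)=0$, the pattern is $(+,-,+)$. Then $W\ge0$, its only zeros are $0$ and $\pm s$, and $W''>0$ at all three.

**Cluster solutions.** Consider bond patterns with

$$
K^3=s^2K,\qquad (K^2)_{ii}=\theta s^2\quad\text{for all } i. \tag{8}
$$

Dimer coverings with $|K_{ij}|=s$ have $\theta=1$. Coverings by disconnected π-flux hexagons with $|K_{ij}|=s/\sqrt3$ have $\theta=2/3$, since each hexagon has the spectrum $\{s,s,0,0,-s,-s\}$.

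We parametrize the self-consistent solutions by $0<r<1/2$:

$$
\lambda=\tanh\frac\nu2=\frac1{2(1-\theta r)},\qquad
z^2=\frac r{1-(1-r)\lambda^2},\qquad
A=\frac{\operatorname{artanh}z}{z},
$$

$$
s=\frac{2r}z,\qquad T=\frac{1-(1-r)\lambda^2}{A}. \tag{9}
$$

These definitions give $\tanh(s/2T)=z$ and $(c+1)/[c+\cosh(s/T)]=1-r$. Consequently,

$$
f(0)=\frac{1-\lambda}2,\qquad
\frac{f(s)+f(-s)}2=f(0)+\frac{\lambda r}2,\qquad
f(s)-f(-s)=\frac s2 .
$$

The last relation says that $W'(s)=0$. Moreover,

$$
W(s)=2Tr\,[A-\ell(r)],\qquad \ell(r)=-\frac{\ln(1-r)}r . \tag{10}
$$

For a pattern obeying Eq. (8),

$$
f(K)=f(0)+\frac K4+\frac{\lambda r}{2s^2}K^2 .
$$

This matrix has diagonal $1/4$ and nearest-neighbor part $K/4$. It is therefore an admissible $P$, and its free energy is $\Phi+\theta W(s)$.

## IV. Phase diagram

### A. The π-flux state

At $T=0$ the liquid has energy per site $\approx-0.892$ on the infinite lattice, for every $a_s$ [2]. **For $|a_s|\le2/(15\sqrt6)\approx0.054$, every state obeys**

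$$
\mathcal F[\Gamma]\ge-\tfrac12\Big(1+\sqrt{2/3}\Big)\approx-0.908 . \tag{11}
$$

No choice of unit cell, flux pattern or spin order can thus improve on the liquid by as much as 2%.

To prove this, put $M=4P$, $w_i=(K^2)_{ii}$ and $w=\overline{w_i}$. Then $0\le M\le4$, $M_{ii}=1$ and $(KM)_{ii}=w_i$. The inequality $\operatorname{Tr}\Gamma^2\le N$ gives

$$
1+w\le\tau M^2\le4(1-v). \tag{12}
$$

We claim that

$$
w\le1+\sqrt{2/3}\,(1-v). \tag{13}
$$

This is immediate for $w\le1$. For $1<w<\sqrt{3/2}$, Eq. (12) gives $v<1/2$, and the claim follows. Assume from now on that $w\ge\sqrt{3/2}$.

Let $X$ be the off-diagonal part of $K^2$. Let $Y$ be the part of $M-1$ that connects sites of the same sublattice. Define

$$
D=\tau\big[(K-w)M(K-w)\big]\ge0 .
$$

Expanding the product gives

$$
w^2-w+D=\tau XY. \tag{14}
$$

We bound the two factors on the right separately.

For $X$, the Cauchy–Schwarz inequality and $M_{ii}=1$ give $(w_i-w)^2\le[(K-w)M(K-w)]_{ii}$. Hence $\overline{w_i^2}\le w^2+D$. Two sites have at most one common neighbor, and each site has three bonds. Therefore

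$$
\tau X^2=\overline{w_i^2-\textstyle\sum_j|K_{ij}|^4}\le\tfrac23(w^2+D). \tag{15}
$$

For $Y$, let $\Sigma$ be the diagonal matrix of sublattice signs and put $M'=\Sigma M\Sigma$. Then

$$
2w\,M^{1/2}M'^{1/2}=M^{1/2}(K+w)M'^{1/2}-M^{1/2}(K-w)M'^{1/2}.
$$

Since $\Sigma K\Sigma=-K$ and $\|M^{1/2}\|\le2$, each term on the right has normalized Hilbert–Schmidt norm at most $2\sqrt D$. Thus $\tau MM'\le4D/w^2$. Squaring the identity $M+M'=2(1+Y)$ and using Eq. (12), we find

$$
\tau Y^2=\tfrac12\tau M^2+\tfrac12\tau MM'-1\le1-2v+2D/w^2. \tag{16}
$$

Combine Eqs. (14)–(16) using Cauchy–Schwarz and $\sqrt{ab}\le(a+b)/2$:

$$
w^2-w+D\le\sqrt{2/3}\;w(1-v)+\frac{\sqrt{3/2}}{w}\,D .
$$

The last term is at most $D$, which proves Eq. (13). Together with Eq. (5), this yields

$$
\mathcal F[\Gamma]\ge-\tfrac12\Big(1+\sqrt{2/3}\Big)+\Big(\tfrac1{\sqrt6}-\tfrac{15}2|a_s|\Big)v ,
$$

and Eq. (11) follows.

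If no site has more than two nonzero bonds, the factor $2/3$ in Eq. (15) becomes $1/2$. At $a_s=0$ the same argument then gives $\mathcal F\ge-\frac12(1+1/\sqrt2)\approx-0.854$. Every arrangement of dimers, rings and chains thus lies above the liquid at $T=0$.

### B. The dimer state

Here and in Sec. IV C we assume $|a_s|<4T/15$, so it suffices to minimize $\mathcal F_0$.

**For $T\ge3/4$ the only minimizer is $\Gamma=1/4$.** Choose $\nu=\ln3$, so that $c=5/3$. Then $R(\xi)>8/3\ge2/T$ for $\xi>0$, and $W(x)>0$ for $x\ne0$. Equation (7) is minimized only by $K=0$ and $P=f(0)=1/4$.

**For $0.641\le T<3/4$ the minimizers are exactly the dimer coverings**, with bond strength $s$ given by Eq. (9) at $\theta=1$.

In this case

$$
z^2=r+\frac r{3-4r}=\frac43r+\dots,
$$

and all Taylor coefficients in $r$ are nonnegative. As $r$ goes from $0$ to $1/6$, the temperature passes continuously from $3/4$ to $0.6404$. At the endpoint $z^2=5/21$ and $A=1.09308$, to the digits shown.

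Since $A=\sum_{n\ge0}z^{2n}/(2n+1)$, the function $(A-1)/r$ also has nonnegative Taylor coefficients. Its constant term is $4/9$, and its $r^2$ coefficient is at least $(4/3)^3/7>1/4$. Hence

$$
\frac{A-1}r-\frac12-\frac r3-\frac{r^2}4
$$

is convex on $[0,1/6]$. It equals $-1/18$ at $r=0$ and is below $-0.003$ at $r=1/6$, so it is negative throughout. Therefore

$$
A<1+\frac r2+\frac{r^2}3+\frac{r^3}4<\ell(r),
$$

and Eq. (10) gives $W(s)<0$.

By property (a) and Eq. (7), every state has $\mathcal F_0\ge\Phi+W(s)$, and dimer coverings attain this value. Equality requires $P=f(K)$ and $K^2=s^2$. The off-diagonal entries of $K^2$ are products of two adjacent bonds. Each site therefore has exactly one nonzero bond, of modulus $s$. This proves the statement.

The liquid loses by an extensive amount. On the spectrum of $K$, $W(x)-W(s)$ is at least a positive constant times $(x^2-s^2)^2$. Any state with uniform bond strength has $\tau(K^2-s^2)^2\ge\frac25s^4$, whatever its fluxes.

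### C. The π-flux plaquette state

**There is a temperature $T_6$, with $0.594<T_6<0.613$, and an open interval around it, independent of $L$, in which the minimizers are exactly the three coverings by disconnected π-flux hexagons.** Their bond strength is $s/\sqrt3$, with $s$ given by Eq. (9) at $\theta=2/3$. The same cluster pattern is known as a ground state of the SU(3) magnet [4,12]. Here it appears for four components, at positive temperature.

*The temperature $T_6$.* For $\theta=2/3$, Eq. (9) gives the following values, to the digits shown.

| $r$ | $z^2$ | $A$ | $\ell(r)$ | $T$ |
|---|---|---|---|---|
| $3/10$ | $64/155$ | 1.1867 | 1.1889 | 0.6123 |
| $1/3$ | $98/213$ | 1.2177 | 1.2164 | 0.5950 |

By Eq. (10), $W(s)$ vanishes at some $r_6$ between these two values. The quantity $(1-r)\lambda^2$ increases for $r<1/2$. Hence $z$ and $A$ increase, and $T$ strictly decreases. We set $T_6=T(r_6)$.

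*A lower bound near $T_6$.* Take $r$ near $r_6$, and put $\delta=W(s)$ and $\omega(u)=2u^2-u^4$. The function $W(x)-\delta\,\omega(x/s)$ has double zeros at $0$ and $\pm s$. Its quotient by $x^2(x^2-s^2)^2$ is continuous in $(x,r)$. By property (b), this quotient is strictly positive at $r=r_6$. It therefore has a positive lower bound for $|x|\le3$ and $r$ near $r_6$.

Define

$$
k=\frac{\sqrt3}{s}K,\qquad \mathcal R=\tau(k^3-3k)^2 .
$$

The hexagon state has free energy $\mathcal F_{\rm hex}=\Phi+\frac23\delta$. Equation (7) now gives

$$
\mathcal F_0-\mathcal F_{\rm hex}\ge c_1\mathcal R+8T\mathcal Q+\delta\big[\tau\omega(K/s)-\tfrac23\big] \tag{17}
$$

with $c_1>0$. Below, $C$ denotes constants that may change from line to line. Like $c_1$, they are independent of $L$, of the state, and of $r$ near $r_6$.

*Rigidity.* We show that

$$
\big|\tau\omega(K/s)-\tfrac23\big|\le C(\mathcal R+\mathcal Q). \tag{18}
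$$

Put $y_{ij}=|k_{ij}|^2$ and $u_i=\sum_jy_{ij}-2$, where sums over $j$ run over the three neighbors of $i$. The $y_{ij}$ are bounded by $3/s^2$.

First we use the local constraint. The even part of $f$ can be written as

$$
f(0)+\frac{\lambda r}{2s^2}x^2+x^2(x^2-s^2)\,b(x),
$$

with $b$ bounded on $|x|\le3$. Odd functions of $K$ have zero diagonal, and $f(0)+\lambda r/3=1/4=P_{ii}$. Hence

$$
\big[f(K)-P\big]_{ii}=\frac{\lambda r}6u_i+\big[K^2(K^2-s^2)b(K)\big]_{ii}.
$$

Squaring and averaging gives $\overline{u_i^2}\le C(\mathcal R+\mathcal Q)$.

Next, counting three-step walks between neighboring sites gives

$$
(k^3-3k)_{ij}=k_{ij}\,(1-y_{ij}+u_i+u_j).
$$

The squared moduli of these entries contribute to $\mathcal R$. Together with the preceding bound, this shows that

$$
\overline{d_i}\le C(\mathcal R+\mathcal Q),\qquad
d_i=u_i^2+\sum_jy_{ij}(y_{ij}-1)^2 . \tag{19}
$$

Finally, $\tau k^4=\overline{2(2+u_i)^2-\sum_jy_{ij}^2}$. It follows that

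$$
9\big[\tau\omega(K/s)-\tfrac23\big]=\overline{q_i-2u_i^2},\qquad
q_i=\sum_j(y_{ij}-1)^2-1 .
$$

As a function of the three bond variables at $i$, $d_i$ vanishes only at $(1,1,0)$ and its permutations. Near that point, write

$$
q_i=(y_1-1)^2+(y_2-1)^2+y_3(y_3-2).
$$

Each term is bounded in modulus by a constant times the corresponding $y(y-1)^2$. Away from these points, $d_i$ has a positive minimum by compactness. Thus $|q_i|\le Cd_i$ everywhere, and Eq. (19) proves Eq. (18).

*The minimizers.* Since $\delta\to0$ as $r\to r_6$, Eqs. (17) and (18) imply

$$
\mathcal F_0-\mathcal F_{\rm hex}\ge c_2(\mathcal R+\mathcal Q),\qquad c_2>0, \tag{20}
$$

in an open interval of temperatures around $T_6$. A minimizer must have $\mathcal R=\mathcal Q=0$, and hence $d_i=0$ at every site. Its nonzero bonds therefore have equal strength and form disjoint cycles that cover the lattice.

On a cycle longer than six, two sites three steps apart are joined by a single three-step walk. This contradicts $k^3=3k$. On a hexagon there are two such walks, and they cancel exactly when the flux is π.

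Each site thus lies on exactly one π-flux hexagon. The choice of hexagon at one site fixes the choice at its neighbors, which leaves the three $\sqrt3\times\sqrt3$ patterns. This proves the statement.

For uniform bond strength, $d_i=(3y-2)^2+3y(y-1)^2$ is bounded away from zero. By Eqs. (19) and (20), the liquid again loses by an extensive amount.

### D. The ferromagnetic state

We now leave mean-field theory and return to the Hamiltonian (1). **The saturated ferromagnet is a ground state if and only if $a_s\le-4/3$. For $-4/3<a_s\le0$, every ground state has magnetization at most $5/4$ per site.** The argument is elementary, but it moves the boundary far from the reported value $-0.36$.

The saturated state is symmetric on every bond and has energy zero. For $a_s\le-4/3$, Eq. (2) gives $J_0,J_2\le0$. Then $H\ge0$, and this state is a ground state.

For $a_s>-4/3$ we have $J_2>0$. Place $m=3/2$ on one sublattice and $m=1/2$ on the other. Each bond then has $\langle\Pi^{(0)}\rangle=0$ and $\langle\Pi^{(2)}\rangle=1/2$. The energy per site is $-\frac34J_2<0$.

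If also $a_s\le0$, then $J_0\le J_2$. Fix any axis, and let $p_i$ project onto the states with $m\ne3/2$ at site $i$. Since $\Pi^{(0)}_{ij}+\Pi^{(2)}_{ij}\le p_i+p_j$, we have $H\ge-3J_2\sum_ip_i$. A ground state must therefore satisfy $\overline{\langle p_i\rangle}\ge1/4$. The bound $\hat S_i^z\le\frac32-p_i$ gives the stated magnetization.

Repulsive interactions $g_0,g_2>0$ correspond to $J_0,J_2>0$. There the saturated ferromagnet has the highest energy in the spectrum. The mean-field functional misses this because it omits the exchange part of the bond-spin term, which cancels $\mathbf S_i\cdot\mathbf S_j$ in the saturated state.

## V. Summary

We have determined the global minimizers of the mean-field free energy in two temperature ranges below $T_c$, without assuming a unit cell. On cooling, the paramagnet first gives way to dimer coverings. Near $T=0.60$ the minimizer is a crystal of π-flux hexagons. The homogeneous liquid is not the equilibrium state in either range. These results hold for all $|a_s|<4T/15$, where the enlargement of the symmetry to SU(4) is exact. At $T=0$ and $|a_s|\le0.054$, the liquid is within 2% of the mean-field optimum. In the quantum model, the ferromagnetic boundary lies at $a_s=-4/3$.

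Several questions remain open. We have not proved that the liquid is the exact minimizer at $T=0$, and our range of $a_s$ there is narrower than the numerical one of Ref. [2]. We have not computed the width of the plaquette phase or located the transitions that bound it. Apart from Sec. IV D, our results concern the mean-field functional, and fluctuations beyond it may shift or remove these phases.

## References

[1] C. Wu, J.-P. Hu, and S.-C. Zhang, Phys. Rev. Lett. **91**, 186402 (2003).

[2] D. Jakab, E. Szirmai, M. Lewenstein, and G. Szirmai, arXiv:1509.07362.

[3] P. Corboz, M. Lajkó, A. M. Läuchli, K. Penc, and F. Mila, Phys. Rev. X **2**, 041013 (2012).

[4] X.-P. Yao, R. L. Luo, and G. Chen, arXiv:2111.01611.

[5] V. Calvera and C. Wang, arXiv:2103.13405.

[6] M. G. Yamada, arXiv:2601.06549.

[7] D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990).

[8] M. Hermele, V. Gurarie, and A. M. Rey, arXiv:0906.3718; M. Hermele and V. Gurarie, arXiv:1108.3862.

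[9] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[10] Q. Zhang, arXiv:2612.30156.

[11] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[12] P. Corboz, M. Lajkó, K. Penc, F. Mila, and A. M. Läuchli, Phys. Rev. B **87**, 195113 (2013).
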